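\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\tmix}{T_{\mathrm{mix}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{condition}{Convexity Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The mixing time of the zigzag process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
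\maketitle

\begin{abstract}
We determine how the worst-case mixing time of the zigzag process grows with the dimension $d$ for well-conditioned strongly log-concave targets. If each coordinate starts within bounded distance of its mean, the process mixes in total variation in time $d^{1/3}$, up to logarithmic factors, and the exponent $1/3$ cannot be lowered. If the process starts at the mode, the sharp exponent is $1/2$. These results hold for the canonical switching rates, that is, without any refreshment. The upper bounds use relative entropy, and the main difficulty is that the switching rates vanish. The lower bound uses a convex potential in which ever smaller groups of coordinates take turns to push the remaining ones away from equilibrium.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The zigzag process \cite{BFR} samples from a density $\overline\pi\propto e^{-U}$ on $\R^d$ by moving every coordinate at unit speed and reversing it at random times. With the canonical switching rates a coordinate can only be reversed while it moves uphill, and there is no refreshment parameter to tune. Bierkens, Roberts and Zitt \cite{BRZ} proved that this process is ergodic under mild conditions, and exponentially ergodic under a growth condition. Their argument does not say for how long the process has to be run, or how this time depends on $d$.

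Without refreshment, quantitative results are known for special targets, such as one-dimensional distributions \cite{BVL} and the standard Gaussian \cite{BKR}. For general targets the available bounds require refreshment. Under that assumption, and for smooth strongly log-concave targets, the rate of convergence in $L^2$ does not depend on the dimension \cite{ADNR,LW,EGHLM}. A practical initial law has exponentially large $L^2$ norm, so that this gives a mixing time of order $d$ \cite{LLthin}. Lu and Luo \cite{LLrenyi} recently lowered the bound to $\sqrt d$, up to logarithms, for Gaussian velocities refreshed at a rate of about $\sqrt d$. They also showed that this is optimal among initial laws with R\'enyi divergence of order $d$, by displacing one coordinate by $\sqrt d$. Starting points without such an outlier are not covered by their example, nor by the obstruction to uniform entropy decay in \cite{MW}.

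One might therefore hope that from a well-centred starting point the zigzag process mixes in time $\log d$, as the Langevin diffusion does. We show that this is false, and we find the correct exponent. Our upper bounds apply to the process of \cite{BRZ} itself, with a deterministic initial state and no refreshment.

\subsection{Preliminaries}

Let $E=\R^d\times\{-1,1\}^d$. For a function $f$ on $E$, let $F_if$ be the function obtained by changing the sign of $\theta_i$, and put $\Delta_if=F_if-f$. The zigzag process $(X_t,\Theta_t)$ has generator
\begin{equation}\label{eq:gen}
Lf=\theta\cdot\nabla f+\sum_{i=1}^d\lambda_i\Delta_if,\qquad \lambda_i(x,\theta)=(\theta_i\partial_iU(x))_++\gamma .
\end{equation}
Throughout, the excess switching rate is a constant $\gamma\in[0,1]$. The canonical case is $\gamma=0$. The semigroup $P_t$ preserves the product $\pi$ of $\overline\pi$ and the uniform law on $\{-1,1\}^d$. We write $\mu(f)=\int f\,d\mu$ and $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. The distance $\|\mu P_t-\pi\|$ is nonincreasing in $t$, and we set
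\[
\tmix(\mu,\eps)=\inf\{t\ge0:\|\mu P_t-\pi\|\le\eps\}.
\]

\begin{condition}
The functions $U(x)-\frac12|x|^2$ and $\frac\kappa2|x|^2-U(x)$ are convex, where $\kappa\geq1$.
\end{condition}

This condition is assumed everywhere. Other strong convexity constants reduce to it by a change of scale. We denote the mean of $\overline\pi$ by $\bar x$ and the minimiser of $U$ by $x_*$. We use the following standard consequences of strong convexity \cite{BGL}. For any probability density $\rho$,
\begin{equation}\label{eq:lsi}
\tfrac12W_2^2(\rho,\overline\pi)\le \KL(\rho\,|\,\overline\pi)\le\tfrac12\int|\nabla\log(\rho/\overline\pi)|^2\rho\,dx ,
\end{equation}
and any $1$-Lipschitz function $\varphi$ has variance at most $1$ under $\overline\pi$ and satisfies
\begin{equation}\label{eq:conc}
\overline\pi(|\varphi-\overline\pi(\varphi)|\geq r)\le2e^{-r^2/2}.
\end{equation}
Integration by parts gives $\overline\pi(\nabla U)=0$, $\overline\pi(|\nabla U|^2)\le\kappa d$ and $|\bar x-x_*|^2\le\overline\pi(|x-x_*|^2)\le d$.

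\subsection{Why the exponent is one third}\label{sec:why}

The following heuristic is not used in the proofs. Far from equilibrium each coordinate moves downhill almost all the time, so the position roughly follows $\dot x_i=-\operatorname{sign}\partial_iU(x)$; see \cite{ABKR} for fluid limits in fixed dimension. Suppose that $x_*=0$, $U(0)=0$ and $|x(0)|_\infty\le1$, so that the initial energy is at most of order $d$. Along this flow, convexity gives
\[
U\le x\cdot\nabla U\le(1+t)\,|\nabla U|_1=-(1+t)\,\frac{dU}{dt}.
\]
Hence the energy at time $t$ is at most of order $d/t$. A coordinate can move downhill and yet away from the origin, because it is pushed by the others. If it has done so since the start, it carries an energy of at least $t^2/2$. This remains possible as long as $t^2\lesssim d/t$, that is, until $t\approx d^{1/3}$.

\subsection{Main results}

We measure a starting point by
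\[
R(x)=1+|x-\bar x|_\infty,\qquad M(x)=d+|x-\bar x|^2 .
\]
In the next two theorems $C$ is an absolute constant and $\eps\in(0,\frac12)$.

\begin{theorem}[Mixing from a point]\label{thm:cold}
For every $(x,\theta)\in E$ and $\gamma\in[0,1]$,
\[
\tmix(\delta_{(x,\theta)},\eps)\le C\Big(\kappa\log\frac{2M(x)}\eps\Big)^C\,
\min\Big\{\Big(\frac{R(x)M(x)}\eps\Big)^{1/3},\ M(x)^{1/2}\Big\}.
\]
\end{theorem}

For fixed $\kappa$ and $\eps$, and up to powers of $\log d$, this is $d^{1/3}$ when $|x-\bar x|_\infty$ is bounded, and at most $d^{1/2}$ when $x=x_*$. The proof goes through a bound for warm starts.

\begin{theorem}[Mixing from a warm start]\label{thm:warm}
If $\mu\le e^h\pi$ with $h\ge1$, then for every $\gamma\in[0,1]$,
\[
\tmix(\mu,\eps)\le C\Big(\kappa\log\frac{2dh}\eps\Big)^C\sqrt h .
\]
\end{theorem}

This is the counterpart, for the process without refreshment, of the bound in \cite{LLrenyi}. Both exponents of $d$ given by Theorem~\ref{thm:cold} are optimal. Write $\1=(1,\dots,1)$.

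\begin{theorem}[Lower bounds]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(i)] For every $a<1/3$ there is a $\kappa$ with the following property. For all large $d$ there is a potential satisfying the Convexity Condition, with $x_*=0$ and $|\bar x|\le1$, such that $\tmix(\delta_{(0,\1)},\frac9{10})\ge d^{a}$ for every $\gamma\in[0,1]$.
\item[(ii)] For all large $d$ there is a potential satisfying the Convexity Condition with $\kappa=2$ such that $\tmix(\delta_{(x_*,\theta)},\frac9{10})\ge\sqrt d/10$ for every $\theta$ and $\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii) the process is slow for a simple reason: one coordinate of the mode is far from its mean. In (i) the process starts at the mode, which is next to the mean, and it is the dynamics that carries some coordinates to distance $d^a$. By reflecting coordinates, $\1$ can be replaced with any other fixed velocity.
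\end{remark}

\begin{remark}
We have not optimised the powers of $\kappa$ and of the logarithms. The constant $\kappa$ in Theorem~\ref{thm:lower}(i) depends on $a$. We do not determine the exponent for each fixed $\kappa$, or within the class of Gaussian targets.
\end{remark}

\subsection{Strategy}

Section~\ref{sec:slow} builds a potential for which the inequalities of Section~\ref{sec:why} are nearly equalities. The argument there is about flippability in the sense of \cite{BRZ}, and is mostly deterministic.

Section~\ref{sec:entropy} contains the upper bounds. We first bound the entropy by its dissipation and by the bias of the velocities. For this we test the evolution against the displacement of a Brenier map. That idea is due to Lu \cite{Lu}, who introduced it for underdamped Langevin dynamics; it was applied to refreshed piecewise deterministic samplers in \cite{MW,LLentropy}, and a log-determinant term like ours appears in \cite{LLentropy}. The underlying convexity argument is that of the HWI inequality \cite{OV}.

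Two further ingredients are needed. First, the entropy must decay like $d/t$, and the exponent of $t$ is determined by the constant in front of the dissipation. We obtain the constant $1+o(1)$ with test functions related to the Lyapunov function of \cite{BRZ}. Secondly, without refreshment the dissipation does not control the $i$th velocity near the surface $\partial_iU=0$. We recover this control from a modified Fisher information. The use of Fisher information in hypocoercivity goes back to \cite{Vil09}; see \cite{Evans,Mon} for jump processes. Our functional is built from a derivative which is killed when the corresponding component flips. It therefore decays unless that coordinate travels a long way in a straight line.

The main results are assembled in Section~\ref{sec:proofs}.

\section{Slow trajectories}\label{sec:slow}

The notation introduced in this section is not used elsewhere, except in the proof of Theorem~\ref{thm:lower}.

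\subsection{A relay potential}

Fix $a\in(0,1/3)$ and choose $p>1$ with $a<1/(p+2)$. Since $p>1$, there is a $q\in(1,2)$ with $q^{-p}<2-q$. Put $S=\sum_{j\ge1}q^{-pj}$ and choose $\beta\in(0,\frac12)$ so small that
\begin{equation}\label{eq:beta}
2-q-\beta(3+S)>q^{-p}(1+\beta S).
\end{equation}
Let $t_0\in(0,1)$ be a small constant, to be fixed in Proposition~\ref{prop:relay}. Put $A=t_0^{-3/2}$, and assume that $\beta A\ge4$. None of these constants depends on $d$.

Let $n=\frac12(1-q^{-p-2})d$, and let $K$ be the largest integer with $nq^{-(p+2)K}\ge1$. For $0\le k\le K$ define
\[
t_k=t_0q^k,\qquad n_k=\lceil nq^{-(p+2)k}\rceil,\qquad u_k=At_0^2\,nq^{-pk}.
\]
Then $\sum_kn_k\le d$, $t_K\ge d^a$ for large $d$, and
\begin{equation}\label{eq:force}
\tfrac12At_k\le\frac{u_k}{n_kt_k}\le At_k .
\end{equation}
Choose disjoint blocks $I_k\subset\{1,\dots,d\}$ of sizes $n_k$, and define
\[
z_k(x)=\frac1{n_kt_k}\sum_{i\in I_k}x_i,\qquad
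\varphi_k(x)=u_k(z_k(x)-\beta)-\beta\sum_{j>k}u_jz_j(x).
\]
The gradient $v_k$ of the affine function $\varphi_k$ pulls block $k$ inwards and pushes all later blocks outwards. It vanishes on earlier blocks, and its coordinates in $I_j$ have modulus at most $u_j/(n_jt_j)$. Hence, for all $j$ and $k$,
\begin{equation}\label{eq:gram}
|v_j\cdot v_k|\le\sum_{l\ge j}\frac{u_l^2}{n_lt_l^2}\le A(1+S)u_j .
\end{equation}
As in lower bounds for convex optimisation \cite{GN}, we take a smoothed maximum of these functions. With $\kappa=1+A(1+S)/\beta$, put
\[
\Phi=\max(0,\varphi_0,\dots,\varphi_K),\qquad
\widetilde\Phi(x)=\min_y\Big\{\Phi(y)+\frac{\kappa-1}2|x-y|^2\Big\},\qquad
U(x)=\tfrac12|x|^2+\widetilde\Phi(x).
\]
The Moreau envelope $\widetilde\Phi$ is convex, has a $(\kappa-1)$-Lipschitz gradient, and satisfies $0\le\widetilde\Phi\le\Phi$. If $y$ attains the minimum, then $\nabla\widetilde\Phi(x)=(\kappa-1)(x-y)$. This vector is a convex combination of the gradients of those functions among $0,\varphi_0,\dots,\varphi_K$ that are maximal at $y$.

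\begin{lemma}\label{lem:centre}
The potential $U$ satisfies the Convexity Condition, $x_*=0$, and $|\bar x|\to0$ as $d\to\infty$.
\end{lemma}

\begin{proof}
The first two claims follow from the above and $\Phi(0)=0$. Under the standard Gaussian law $\mathcal N$, \eqref{eq:gram} and $u_k\ge u_K\ge At_K^2$ give
\[
\mathcal N(\varphi_k>0)\le\exp\Big(-\frac{\beta^2u_k^2}{2|v_k|^2}\Big)\le\exp\Big(-\frac{\beta^2t_K^2}{2(1+S)}\Big).
\]
As $K=O(\log d)$, we get $\mathcal N(\Phi>0)\to0$. So $\overline\pi\le(1+o(1))\mathcal N$, and \eqref{eq:lsi} applied to $\mathcal N$ yields $|\bar x|^2\le2\KL(\overline\pi\,|\,\mathcal N)\to0$.
\end{proof}

\subsection{Flippability along the relay}

\begin{lemma}[Each block pushes the later ones]\label{lem:push}
Let $k<K$, $|x|_\infty\le t_{k+1}$ and $z_k(x)\ge2-q-\beta$. Then
\[
\partial_iU(x)\le-\tfrac14\beta At_j\qquad\text{for all }j>k\text{ and }i\in I_j .
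\]
\end{lemma}

\begin{proof}
Let $y$ attain the minimum in $\widetilde\Phi(x)$. By \eqref{eq:gram} and the choice of $\kappa$, $|\varphi_j(y)-\varphi_j(x)|\le\beta u_j$ for all $j$. Since $|z_j(x)|\le1$ for $j>k$,
\[
\varphi_k(y)\ge u_k\big(2-q-\beta(3+S)\big),\qquad \varphi_j(y)\le u_kq^{-p}(1+\beta S)\quad(j>k).
\]
By \eqref{eq:beta}, only $\varphi_0,\dots,\varphi_k$ can be maximal at $y$. Their gradients all have $i$th coordinate $-\beta u_j/(n_jt_j)$. Thus $\partial_iU(x)\le t_j-\frac12\beta At_j$ by \eqref{eq:force}, and we conclude using $\beta A\ge4$.
\end{proof}

For canonical rates, a coordinate in a later block that is moving outwards is therefore not flippable. It remains to check that the relay starts, and that excess switching does not interrupt it.

\begin{proposition}\label{prop:relay}
If $t_0$ is small enough, then for all large $d$ and all $\gamma\in[0,1]$ the process started at $(0,\1)$ satisfies $\P[z_K(X_{t_K})\ge\frac12]\ge\frac{19}{20}$.
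\end{proposition}

\begin{proof}
Let $\tau$ be the first $t_k$ for which $z_k(X_{t_k})<1-\beta$, with $\tau=\infty$ if there is none. Suppose that $t\in[t_k,t_{k+1})$ and $t<\tau$. As coordinates move at unit speed, $|X_t|_\infty\le t_{k+1}$ and $z_k(X_t)\ge1-\beta-(q-1)$. So Lemma~\ref{lem:push} applies to $X_t$.

Fix $j$ and $i\in I_j$. Before time $t_0$ we have $\lambda_i\le1+t_0+At_j$. During $[t_0,t_j\wedge\tau)$, component $i$ flips from $+1$ to $-1$ at rate $\gamma\le1$, and from $-1$ to $+1$ at rate at least $\frac14\beta At_j$. The expected number of flips from $+1$ to $-1$ before $t_j\wedge\tau$ is thus at most
\[
t_0(1+t_0+At_j)+t_j\le4\sqrt{t_0}\,q^j .
\]
Let $O_i$ be the time before $t_j\wedge\tau$ during which component $i$ equals $-1$. Then $\E O_i\le4\sqrt{t_0}\,q^jt_j$. Moreover each flip to $+1$ is preceded by a flip to $-1$, so that
\[
\E O_i\le t_0+\frac{4\sqrt{t_0}\,q^j}{\beta At_j/4}\le\frac{17t_0}\beta .
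\]
On $\{\tau\ge t_j\}$ we have $1-z_j(X_{t_j})=2(n_jt_j)^{-1}\sum_{i\in I_j}O_i$. By Markov's inequality,
\[
\P[\tau<\infty]\le\frac2\beta\sum_{j\ge0}\min\Big\{4\sqrt{t_0}\,q^j,\ \frac{17}{\beta q^j}\Big\}.
\]
The right side does not depend on $d$ or $\gamma$, and tends to $0$ with $t_0$ by dominated convergence.
\end{proof}

\subsection{A mode far from the mean}

\begin{lemma}\label{lem:cone}
Write $x=(x_1,x')$, let $\mathcal K=\{x_1\ge|x'|\}$, and let $U(x)=\frac12|x|^2+\frac12\dist(x,\mathcal K)^2$. Then the Convexity Condition holds with $\kappa=2$, $x_*=0$, and $\bar x_1\ge\sqrt d/5$ for large $d$.
\end{lemma}

\begin{proof}
The first two claims are clear. We have $\nabla U(x)=2x-\Pi(x)$, where $\Pi$ is the projection on $\mathcal K$. It equals $x$ on $\mathcal K$, $0$ on $-\mathcal K$, and $\frac12(x_1+|x'|)(1,x'/|x'|)$ elsewhere. In all cases $\Pi(x)_1\ge\frac12(x_1+|x'|)$ and $x'\cdot\Pi(x)'\ge0$. From $\overline\pi(\partial_1U)=0$ we get $\bar x_1\ge\frac13\overline\pi(|x'|)$. Integration by parts gives $d-1=\overline\pi(x'\cdot\nabla_{x'}U)\le2\overline\pi(|x'|^2)$. Since $|x'|$ has variance at most $1$, it follows that $\overline\pi(|x'|)^2\ge(d-3)/2$.
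\end{proof}

\section{Entropy estimates}\label{sec:entropy}

We now assume that $\bar x=0$, and write $g=\nabla U$ and $B=\nabla^2U$.

Let $N=(2d\kappa W/\eps)^{C_0}$, where $W=M(x)$ in the proof of Theorem~\ref{thm:cold} and $W=h$ in that of Theorem~\ref{thm:warm}, and put $\ell=\log N$. The letter $C$ denotes absolute constants, and $\Lambda$ denotes quantities of the form $C(\kappa\ell)^C$ with $C\geq1$. Both may change from line to line and do not involve $C_0$; a $\Lambda$ with a subscript is fixed. We take the absolute constant $C_0$ so large that $d$, $\kappa$, $W$, $1/\eps$ and the finitely many $\Lambda$'s below are at most $N^{1/100}$. In particular $|g(x)|\le\kappa(|x|+\sqrt d)\le N^2/2$ when $|x|_\infty\le2N$.

\subsection{Regularisation}\label{sec:reg}

We may assume that $U$ is smooth. Indeed, mollifying $U$ with a symmetric kernel preserves the Convexity Condition, and changes $U$ and $\nabla U$ by uniformly small amounts. The target, its mean and the law at any fixed time then converge as the mollification is removed, and our bounds do not depend on it.

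We also replace the rates in \eqref{eq:gen} with
\[
\lambda_i=\gamma+\psi(\theta_ig_i),\qquad\psi(s)=\tfrac12\big(s+\sqrt{s^2+\eta^2}\big),\qquad\eta=N^{-4}.
\]
This leaves $\pi$ invariant. Since $0\le\psi(s)-s_+\le\eta/2$, it changes the law of the path on $[0,2N]$ by at most $1/N$ in total variation. We may thus pass between the two processes at a cost of $1/N$, and from now on $L$ and $P_t$ refer to the smooth rates. Put $\hat\lambda_i=F_i\lambda_i$ and $a_i=\lambda_i+\hat\lambda_i$. Then
\begin{equation}\label{eq:rates}
2\lambda_i=a_i+\theta_ig_i,\qquad|g_i|\le a_i\le|g_i|+3,\qquad\psi'(s)=\frac{\psi(s)}{\sqrt{s^2+\eta^2}}\in[0,1],
\end{equation}
and the adjoint of $L$ in $L^2(\pi)$ is $L^*f=-\theta\cdot\nabla f+\sum_i\hat\lambda_i\Delta_if$.

Finally we smooth the initial law. Let $\sigma=N^{-10}$, and fix a smooth density $\omega$ supported in $[-1,1]$ with finite Fisher information. Given a law $\mu$ on $E$, define $\mu^\sharp$ in three steps. Add $\sigma\zeta$ to the position, where $\zeta$ has law $\omega^{\otimes d}$. Flip each velocity component independently with probability $N^{-2}$. Then, with probability $1/N$, replace the result with a sample from $\pi$.

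\begin{lemma}\label{lem:reg}
Let $\mu$ be supported in $\{|x|_\infty\le R_0-1\}$, where $R_0\le N$, and write $\mu^\sharp=f_0\pi$.
\begin{enumerate}
\item[(i)] The function $f_0$ is smooth, and $f_0\ge1/N$ with equality for $|x|_\infty\ge R_0$. Moreover $F_if_0\le N^2f_0$ and $\pi(|\nabla f_0|^2/f_0)\le N^{21}$.
\item[(ii)] If $\mu=\delta_{(x,\theta)}$, then $\log f_0\le\Lambda M(x)$. If $\mu\le e^h\pi$, then $f_0$ and all $|\partial_if_0|$ are at most $N^{11}e^h$.
\item[(iii)] For $t\le N$, $\ \|\mu P_{t+\ell}-\pi\|\le\|\mu^\sharp P_t-\pi\|+C/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu'$ be the law after the first step. By convexity its Lebesgue density has Fisher information at most $Cd\sigma^{-2}$, and $|g|\le N^2$ on its support. The other two steps do not increase the Fisher information relative to $\pi$. This gives the last bound in (i), and the rest of (i) is immediate.

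For a Dirac mass, the density of $\mu'$ is at most $(C/\sigma)^d$, while $\overline\pi(y)\ge(2\pi)^{-d/2}e^{-\kappa|y-x_*|^2/2}$. This proves the first part of (ii). The second part follows by differentiating the convolution, because a displacement $\sigma\zeta$ changes $\overline\pi$ by a factor at most $2$ on the support.

For (iii), note that $\|\mu'-\mu^\sharp\|\le2/N$. Couple the processes started from $\mu$ and $\mu'$ so that they flip together for as long as possible. Their rates differ by at most $\kappa\sigma\sqrt d$, so they stay coupled until time $t$ with probability at least $1-1/N$. Hence there is a coupling of $(y,\theta')\sim\mu P_t$ and $(x,\theta)\sim\pi$ such that $\theta'=\theta$ and $|y-x|_\infty\le\sigma$, except with probability $\|\mu^\sharp P_t-\pi\|+C/N$. We use the remaining time $\ell$ to remove this small displacement.

Call a path on $[0,\ell]$ \emph{good} if $|X_0|_\infty\le N$, every component flips, there are at most $N^2$ flips in all, and the flips of each component are more than $\sigma$ away from each other and from $0$ and $\ell$. A stationary path is good with probability at least $1-C/N$. Indeed, if component $i$ never flips then the $i$th coordinate of $X_0$ or of $X_\ell$ has modulus at least $\ell/2$, and \eqref{eq:conc} applies. The expected number of flips is at most $\ell d(\kappa+2)\le N$. The separation condition follows from a union bound, as the rates are at most $N^2$.

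The flip times $(t_{ij})$ of the components have Lebesgue density
\[
\prod_{i,j}\lambda_i(X_{t_{ij}},\Theta_{t_{ij}-})\ \exp\Big(-\int_0^\ell\sum_i\lambda_i(X_s,\Theta_s)\,ds\Big).
\]
Map a good path from $(x,\theta)$ to a path from $(y,\theta)$ by subtracting $\theta_i(y_i-x_i)/2$ from the first flip time of each component $i$. This is a translation of the flip times, and it leaves the final state unchanged. Positions at corresponding times differ by at most $2\sigma$ in each coordinate, and each velocity component differs for a time at most $\sigma$. By \eqref{eq:rates}, $\log\lambda_i$ is an $\eta^{-1}$-Lipschitz function of $\theta_ig_i$. So the logarithm of the density changes by at most $N^2\cdot N\sigma/\eta+\ell dN\sigma+dN^2\sigma\le1/N$. Therefore
\[
\|\delta_{(y,\theta)}P_\ell-\delta_{(x,\theta)}P_\ell\|\le\P_{(x,\theta)}[\text{the path is not good}]+1/N .
\]
Averaging over the coupling proves (iii).
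\end{proof}

We call $\mu_0=\mu^\sharp$ a \emph{regular law of radius $R_0$} if in addition $\KL(\mu_0\,|\,\pi)\le N$. For such a law write $\mu_t=\mu_0P_t=f_t\pi$. The function $f_t$ solves $\partial_tf=L^*f$, a linear hyperbolic system with smooth coefficients. It is smooth, lies between $1/N$ and $\sup f_0$, and equals $1/N$ for $|x|_\infty\ge R_0+t$. This justifies the differentiations and integrations by parts below. Since $\partial_t\partial_if=L^*\partial_if+\sum_j(\partial_i\hat\lambda_j)\Delta_jf$, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|\partial_if_t\|_{L^p(\pi)}\le\|\partial_if_0\|_{L^p(\pi)}+2t\kappa\sqrt d\,\|f_0\|_{L^p(\pi)},\qquad p=1,\infty .
\end{equation}

\subsection{Entropy, dissipation and bias}

For a law $\mu=f\pi$ define
\[
H=\pi(f\log f),\qquad m_i=\theta_i\frac{f-F_if}{f+F_if},\qquad V=\sum_i\mu(m_i^2).
\]
Thus $m_i$ is the conditional mean of $\theta_i$ given $x$ and the other velocity components. It does not depend on $\theta_i$. The \emph{bias} $V$ is a convex function of $\mu$. Let $\rho$ be the density of the position, and let $H^{\mathrm v}$ be the mean relative entropy of $\theta$ given $x$ with respect to the uniform law. By the chain rule, tensorisation of entropy, and the inequality $\KL\le\chi^2$ on two points,
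\begin{equation}\label{eq:chain}
H=\KL(\rho\,|\,\overline\pi)+H^{\mathrm v},\qquad H^{\mathrm v}\le V .
\end{equation}
Along the evolution of a regular law,
\begin{equation}\label{eq:D}
D_t:=-H_t'=\sum_i\pi\big(\lambda_i\,\Xi(f_t,F_if_t)\big),\qquad\Xi(p,q)=p\log(p/q)-p+q .
\end{equation}
Since $\Xi(p,q)\ge(\sqrt p-\sqrt q)^2\ge(p-q)^2/(2p+2q)$, symmetrising in $\theta_i$ gives
\begin{equation}\label{eq:Dbias}
\sum_i\mu_t(a_im_i^2)\le2D_t .
\end{equation}
For canonical rates $a_i$ is essentially $|g_i|$, so $D$ does not control $V$. By \eqref{eq:lsi} and the monotonicity of $H_t$,
\begin{equation}\label{eq:M}
\cM:=d+\sup_t\mu_t(|g|^2)\le C\kappa^2(d+H_0).
\end{equation}
Finally, for a Lipschitz vector field $\zeta(x)$,
\begin{equation}\label{eq:virial}
L(\theta\cdot\zeta)=\theta^\top(\nabla\zeta)\theta-2\sum_i\lambda_i\theta_i\zeta_i
=\theta^\top(\nabla\zeta)\theta-g\cdot\zeta-\sum_ia_i\theta_i\zeta_i .
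\end{equation}

\subsection{A transport inequality}

Put $\alpha=1/\ell$. In this subsection and the next, $\av{\cdot}$ denotes the time average over an interval $[t,t+\tau]\subset[0,N]$ with $\tau\ge1$.

\begin{proposition}\label{prop:transport}
Let $\mu_0$ be regular and $G\ge1$. Put $Y_s=\sum_i\mu_s\big(\1_{|g_i|>G}\,a_i|m_i|(|x_i|+\ell)\big)$. Then
\[
H_{t+\tau}\le\Lambda(1+\av V)+16G\av D+(1+\alpha)\av Y .
\]
\end{proposition}

\begin{proof}
\emph{Averaging in time.} Let $\chi$ be the probability density on $[t,t+\tau]$ proportional to $\min\{1,2r(s)/(\alpha\tau)\}^2$, where $r(s)$ is the distance to the endpoints. Then $\chi\le(1+\alpha)/\tau$ and $\chi'^2/\chi\le32\ell^2/\tau$. Put $\nu=\int\chi(s)\mu_s\,ds=f_\nu\pi$, and let $\rho$ be the density of its position. With $f^*=\sup_{s\in[t,t+\tau]}f_s$, Jensen's inequality gives
\[
\int\chi H_s\,ds-H(\nu)=\int\chi\,\mu_s\Big(\log\frac{f_s}{f_\nu}\Big)ds\le\log\pi(f^*)\le\log\big(1+\tau\|L^*f_0\|_{L^1(\pi)}\big)\le C\ell .
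\]
The last step uses Lemma~\ref{lem:reg}(i) and \eqref{eq:M}. By \eqref{eq:chain} and the convexity of $V$,
\begin{equation}\label{eq:avg}
H_{t+\tau}\le\KL(\rho\,|\,\overline\pi)+V(\nu)+C\ell,\qquad V(\nu)\le2\av V .
\end{equation}

\emph{The Brenier map.} The cube $\mathcal C=[-\ell,\ell]^d$ has $\overline\pi(\mathcal C)\ge\frac12$. By the theorems of Brenier and McCann \cite[Chapters 2 and 4]{Vil03}, there is a convex function whose gradient $T$ sends $\rho$ to $\overline\pi(\cdot\,|\,\mathcal C)$. Its Alexandrov Hessian $A\succeq0$, which is the absolutely continuous part of its distributional Hessian, satisfies $\rho=\overline\pi(T)\det A/\overline\pi(\mathcal C)$ almost everywhere. Put $\xi=x-T(x)$. Strong convexity gives
\begin{equation}\label{eq:MA}
\log(\rho/\overline\pi)\le g\cdot\xi-\tfrac12|\xi|^2+\log\det A+1 .
\end{equation}
Let $\Sigma(x)=\E_\nu[\theta\theta^\top|\,x]$. We have $\nu(L\Psi)=-\int\chi'\mu_s(\Psi)\,ds$. Apply this to $\Psi=\theta\cdot(x-\widetilde T)$, where $\widetilde T$ is a mollification of the bounded map $T$, and use \eqref{eq:virial}. Since $\nabla\widetilde T\succeq0$, Fatou's lemma allows us to remove the mollification:
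\begin{equation}\label{eq:mom}
\int\big[\tr(\Sigma A)-d+g\cdot\xi\big]\rho\,dx\le\mathcal R:=\int\chi'\mu_s(m\cdot\xi)\,ds-\int\chi\sum_i\mu_s(a_im_i\xi_i)\,ds .
\end{equation}
In the same way, by \eqref{eq:duhamel} and \eqref{eq:M}, $\int(\tr A)\rho\le\ell\sum_i\|\partial_i\rho\|_{L^1(dx)}\le N^{C}$.

\emph{The determinant.} Let $\epsilon=N^{-C}$ be the inverse of the last bound. For positive definite matrices,
\[
\log\det A\le\tr((\Sigma+\epsilon I)A)-d-\log\det(\Sigma+\epsilon I).
\]
Let $b_i(x)=\E_\nu[m_i^2\,|\,x]$, with $m_i$ computed for $\nu$. If $v\in\R^d$ has $v_i=1$, then conditioning on all velocity components except the $i$th shows that $v^\top\Sigma v\ge1-b_i$. So the $i$th pivot in the Cholesky factorisation of $\Sigma+\epsilon I$ is at least $1+\epsilon-b_i$. By convexity, $-\log(1+\epsilon-b)\le b\log(1/\epsilon)$ for $b\in[0,1]$. Hence $-\int\log\det(\Sigma+\epsilon I)\rho\le C\ell V(\nu)$. Combining this with \eqref{eq:MA} and \eqref{eq:mom},
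\begin{equation}\label{eq:hwi}
\KL(\rho\,|\,\overline\pi)+\tfrac12\nu(|\xi|^2)\le\mathcal R+C\ell V(\nu)+2 .
\end{equation}

\emph{The remainder.} The first term of $\mathcal R$ is at most $\frac14\nu(|\xi|^2)+\int(\chi'^2/\chi)V_s\,ds$. In the second term, $a_i|m_i\xi_i|\le\frac14\xi_i^2+4Ga_im_i^2$ where $|g_i|\le G$, and $|\xi_i|\le|x_i|+\ell$ everywhere. By \eqref{eq:Dbias},
\[
\mathcal R\le\tfrac12\nu(|\xi|^2)+32\ell^2\av V+16G\av D+(1+\alpha)\av Y .
\]
Insert this in \eqref{eq:hwi} and use \eqref{eq:avg}.
\end{proof}

\subsection{The transient phase}

The next lemma uses \eqref{eq:virial} with $\zeta_i=\phi(g_i)$. Its first part reflects the fact that, for a strongly convex potential, many coordinates cannot stay close to $g_i=0$ unless the other velocities are biased.

\begin{lemma}\label{lem:virials}
Let $\mu_0$ be regular and $G\ge1$. Then
\begin{align}
\av V&\le C\kappa^2G\av D+C\cM/G,\label{eq:slab}\\
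\sum_i\av{\mu_s(a_i\1_{|g_i|>G})}&\le\frac{\av D}{1-\alpha}+\frac{\Lambda\cM}{G^2}.\label{eq:steep}
\end{align}
\end{lemma}

\begin{proof}
For $\Psi=\sum_i\theta_i\phi(g_i)$ we have
\[
L\Psi=\sum_i\phi'(g_i)\theta_i(B\theta)_i-2\sum_i\lambda_i\theta_i\phi(g_i),\qquad|\av{\mu_s(L\Psi)}|\le2\sup_s\mu_s(|\Psi|).
\]

First let $\phi(s)$ be the projection of $s$ on $[-1/G,1/G]$, and let $S=\{i:|g_i|<1/G\}$. Let $\theta_S$ be $\theta$ with the components outside $S$ set to zero. The first sum is $\theta_S^\top B\theta_S+\sum_{j\notin S}\theta_j(B\theta_S)_j$. For $j\notin S$ the factor $(B\theta_S)_j$ does not depend on $\theta_j$, so $\theta_j$ can be replaced with $m_j$ under $\mu_s$. Hence the expectation of the first sum is at least
\[
\mu_s\Big(|S|-\kappa|S|^{1/2}\Big(\sum_{j\notin S}m_j^2\Big)^{1/2}\Big)\ge\tfrac12\mu_s(|S|)-\kappa^2GD_s ,
\]
by \eqref{eq:Dbias}. The second sum and $\Psi$ have expected moduli at most $C\cM/G$. As $V_s\le\mu_s(|S|)+2GD_s$, we obtain \eqref{eq:slab}.

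Next let $\phi$ be odd, equal to $0$ on $[0,G/2]$ and to $1$ on $[G,\infty)$, and affine in between. At most $4|g|^2/G^2$ indices have $|g_i|>G/2$, and $|B\theta|\le\kappa\sqrt d$. So $|\Psi|\le4|g|^2/G^2$, and the first sum has modulus at most $4\kappa\sqrt d\,|g|/G^2$. Also $\lambda_i\le2$ when $\theta_ig_i\le0$. With $Z^\pm_s=\sum_i\mu_s((\theta_ig_i)_\pm\1_{|g_i|>G})$, it follows that
\[
\av{Z^+}\le C\kappa\cM/G^2 .
\]
The inequality $\Xi(p,\alpha q)\ge0$ reads $\Xi(p,q)\ge(1-\alpha)q-p\log\ell$. Since $\lambda_i\ge(\theta_ig_i)_+\1_{|g_i|>G}$, \eqref{eq:D} gives $D\ge(1-\alpha)Z^--Z^+\log\ell$. This bounds $\av{Z^-}$, and \eqref{eq:steep} follows from $a_i\le|g_i|+3$.
\end{proof}

\begin{proposition}[Decay like $1/t$]\label{prop:transient}
Let $\mu_0$ be regular of radius $R_0\le N^{1/2}$. For $1\le t\le N^{1/2}$,
\[
H_t\le\Lambda\Big(1+\frac{R_0(d+H_0)}t\Big).
\]
\end{proposition}

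\begin{proof}
At time $s$ the functions $m_i$ vanish for $|x|_\infty\ge R_0+s$. Put $r=R_0+\ell+t+\tau$. Proposition~\ref{prop:transport} and Lemma~\ref{lem:virials} give, for a fixed $\Lambda_1$ and all $G\ge1$,
\[
H_{t+\tau}\le\big(\Lambda_1G+(1+4\alpha)r\big)\av D+\Lambda_1\Big(1+\frac\cM G+\frac{r\cM}{G^2}\Big).
\]
Let $r_0=R_0+\ell+\Lambda_1/\alpha$, $r_k=(1+\alpha)^kr_0$ and $s_k=r_k-r_0$. Apply the inequality on $[s_k,s_{k+1}]$ with $G=\alpha r_k/\Lambda_1$. Then $\tau=\alpha r_k\ge1$, $G\ge1$, $r\le r_{k+1}$ and $\tau\av D=H_{s_k}-H_{s_{k+1}}$. We get
\[
H_{s_{k+1}}\le\frac{1+8\alpha}\alpha\,(H_{s_k}-H_{s_{k+1}})+\Lambda\Big(1+\frac\cM{r_k}\Big).
\]
Since $(1+\alpha)(1+8\alpha)/(1+9\alpha)\le1+8\alpha^2$, the sequence $y_k=r_kH_{s_k}$ satisfies
\[
y_{k+1}\le(1+8\alpha^2)y_k+\Lambda(r_k+\cM).
\]
As long as $r_k\le N$ we have $k\le2\ell^2=2/\alpha^2$, and hence $y_k\le\Lambda(r_0H_0+r_k+\cM)$. If $t\in[s_k,s_{k+1}]$, then $r_k\ge t/2$ and $H_t\le H_{s_k}$. We conclude with \eqref{eq:M}.
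\end{proof}

\subsection{A substitute for refreshment}\label{sec:fisher}

The additive term in \eqref{eq:slab} is too large for the final approach to equilibrium. We now remove it for warm starts. Throughout this subsection, $\ell\le h\le N^{1/10}$, $t\le N$, and $\mu_0$ is a regular law with
\begin{equation}\label{eq:warmreg}
f_0\le e^h,\qquad|\partial_if_0|\le e^h\quad(1\le i\le d).
\end{equation}
Put $R=C\kappa\sqrt h$ and $\Omega=\{|x|_\infty<R,\ |g|_\infty<R\}$. By \eqref{eq:conc}, $\pi(\Omega^c)\le4de^{-R^2/(2\kappa^2)}$. The integrands below vanish where $f_t$ is constant. By \eqref{eq:duhamel} and $1/N\le f_t\le e^h$, they are bounded by $e^{Ch}$, with a constant that does not depend on the one in $R$. Taking the latter large, we make the contribution of $\Omega^c$ smaller than any prescribed power of $1/N$. Such errors remain below $N^{-10}$ after multiplication by the factors $R$ and $\Lambda$ that occur, and we denote them by $\nn$. For instance, by \eqref{eq:Dbias},
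\begin{equation}\label{eq:g2}
\sum_i\mu(g_i^2m_i^2)\le2RD+\nn .
\end{equation}
It is convenient to replace $f_t(x,\theta)$ with $f_t(x,-\theta)$. This does not affect $H$, $D$, $V$ or \eqref{eq:Dbias}, and the equation becomes $\partial_tf=Lf$.

Let $\delta=1/(48R)$, $k(s)=\gamma+s_+^2/(s_++\delta)$, $k_i=k(\theta_ig_i)$ and $k_i'=k'(\theta_ig_i)$. Then
\begin{equation}\label{eq:k}
0\le k_i\le\lambda_i\le k_i+2\delta,\qquad0\le k_i'\le1,\qquad k_i'^2\le\lambda_i/\delta .
\end{equation}
Define
\[
u_i=\partial_if+\tfrac12\theta_ik_i\Delta_if,\qquad e_i=u_i^2/f,\qquad w_i=2+\theta_i\max\{-1,\min\{1,x_i/R\}\},
\]
\[
J=\sum_i\pi(e_i),\qquad\widetilde J=\sum_i\pi(w_ie_i),\qquad Q=\sum_i\mu\bigg(\frac{m_i^2}{\sqrt{g_i^2+\eta^2}}\bigg).
\]
Note that $J\le\widetilde J\le3J$.

\begin{lemma}\label{lem:fisher}
$\displaystyle\widetilde J\,'\le-\frac J{2R}+\Lambda\,(RV+R^2D+Q)+\nn$.
\end{lemma}

\begin{proof}
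\emph{Step 1: the equation for $u_i$.} Fix $i$ and let $L^\circ=L-\lambda_iF_i$. This generates the process killed at the first flip of component $i$. Since $\lambda_j$ does not depend on $\theta_i$ for $j\ne i$,
\begin{align*}
(\partial_t-L^\circ)\partial_if&=\lambda_iF_i\partial_if+\sum_j(\partial_i\lambda_j)\Delta_jf,\\
(\partial_t-L^\circ)\Delta_if&=-2\theta_iF_i\partial_if-\hat\lambda_i\Delta_if .
\end{align*}
Also $\theta\cdot\nabla(\theta_ik_i)=k_i'(B\theta)_i$ and $F_i\partial_if=F_iu_i-\frac12\theta_i(F_ik_i)\Delta_if$. Therefore
\begin{equation}\label{eq:u}
(\partial_t-L)u_i=-k_iF_iu_i+s_i,\qquad s_i=\sum_{j\ne i}(\partial_i\lambda_j)\Delta_jf+\beta_i\Delta_if,
\end{equation}
where
\[
\beta_i=\partial_i\lambda_i-\tfrac12k_i'(B\theta)_i-\tfrac12\theta_i\big[k_i\hat\lambda_i+(\lambda_i-k_i)F_ik_i\big].
\]
As $k_i$ is close to $\lambda_i$, equation \eqref{eq:u} says that $u_i$ is essentially killed when component $i$ flips.

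\emph{Step 2: the equation for $e_i$.} Let $p_i=u_i/f$. The chain rule for the drift and a direct expansion of the jump terms give
\[
(\partial_t-L)e_i=2p_i(\partial_t-L)u_i-\sum_j\lambda_j(\Delta_jp_i)^2F_jf .
\]
The term $j=i$ and the term $-k_iF_iu_i$ of \eqref{eq:u} together contribute
\[
-\big[\lambda_ip_i^2+\lambda_i(F_ip_i)^2-2(\lambda_i-k_i)p_iF_ip_i\big]F_if
\le-\tfrac12\lambda_ip_i^2F_if-\lambda_iF_ie_i+4\delta F_ie_i ,
\]
by Young's inequality and \eqref{eq:k}. From the formula for $L^*$,
\[
\pi(w_iL^\circ e_i)=-\pi\big((\theta_i\partial_iw_i+\hat\lambda_iw_i)e_i\big)\le-\frac1R\,\pi(e_i\1_{|x_i|<R}).
\]
Moreover $4\delta\,\pi(w_iF_ie_i)\le\pi(e_i)/(4R)$. Summing over $i$,
\begin{equation}\label{eq:Jprime}
\widetilde J\,'\le-\frac{3J}{4R}+\sum_i\pi\bigg(w_i\Big[2p_is_i-\sum_{j\ne i}\lambda_j(\Delta_jp_i)^2F_jf-\tfrac12\lambda_ip_i^2F_if\Big]\bigg)+\nn .
\end{equation}

\emph{Step 3: the terms $j\ne i$ of $s_i$.} Put $c_{ij}=-\theta_jm_j\partial_i\lambda_j$, so that $(\partial_i\lambda_j)\Delta_jf=c_{ij}(f+F_jf)$. Since $\lambda_j-\hat\lambda_j=\theta_jg_j$, we have $c_{ij}+F_jc_{ij}=-B_{ij}m_j$. Write $p_iF_jf=F_j(p_if)-(\Delta_jp_i)F_jf$. As $w_i$ does not depend on $\theta_j$,
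\[
\pi\big(w_ip_i(\partial_i\lambda_j)\Delta_jf\big)=-\mu(w_ip_iB_{ij}m_j)-\pi\big(w_ic_{ij}(\Delta_jp_i)F_jf\big).
\]
The off-diagonal part of $B$ has operator norm at most $\kappa$. So the first terms contribute to \eqref{eq:Jprime} at most $6\kappa\sqrt{JV}\le J/(8R)+72\kappa^2RV$. For the second terms we use
\[
2|c_{ij}\Delta_jp_i|\le\lambda_j(\Delta_jp_i)^2+\frac{c_{ij}^2}{\lambda_j},\qquad\frac{c_{ij}^2}{\lambda_j}\le\frac{B_{ij}^2m_j^2}{\sqrt{g_j^2+\eta^2}},
\]
where the last bound follows from \eqref{eq:rates}. The first part cancels in \eqref{eq:Jprime}. Since $\sum_iB_{ij}^2\le\kappa^2$, the second part contributes at most $3\kappa^2Q$.

\emph{Step 4: the term $\beta_i\Delta_if$.} Using $|\Delta_if|=|m_i|(f+F_if)$,
\[
2w_i|p_i\beta_i\Delta_if|\le\frac{e_i}{8R}+72R\beta_i^2m_i^2f+\tfrac12w_i\lambda_ip_i^2F_if+6\frac{\beta_i^2m_i^2}{\lambda_i}F_if .
\]
The third term cancels in \eqref{eq:Jprime}. We have $|\beta_i|\le\kappa\psi'(\theta_ig_i)+\frac12k_i'|(B\theta)_i|+\frac12\lambda_i\hat\lambda_i$. One of $\lambda_i,\hat\lambda_i$ is at most $2$, and both are at most $|g_i|+2$. With \eqref{eq:rates} and \eqref{eq:k} this gives
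\[
\beta_i^2\le C\big(\kappa^2+(B\theta)_i^2+g_i^2\big),\qquad
\frac{\beta_i^2}{\lambda_i}\le C\bigg(\frac{\kappa^2}{\sqrt{g_i^2+\eta^2}}+R(B\theta)_i^2+1+g_i^2\bigg).
\]
Flipping $\theta_i$ changes $(B\theta)_i$ by at most $2\kappa$. Collecting terms and using \eqref{eq:g2},
\[
\widetilde J\,'\le-\frac J{2R}+\Lambda(RV+R^2D+Q)+CR\sum_i\mu\big((B\theta)_i^2m_i^2\big)+\nn .
\]

\emph{Step 5: the factor $(B\theta)_i^2$.} Fix $x$ and let $\mathcal A=\{\theta:|B\theta|_\infty\le\kappa\ell\}$. Under the uniform law $\P$ on velocities, Hoeffding's inequality gives $\P(\mathcal A^c)\le2de^{-\ell^2/2}$. Let $\Gamma(\theta)$ be the Euclidean distance from $\theta$ to $\conv\mathcal A$. Then
\[
\sum_i(B\theta)_i^2m_i^2\le2\kappa^2\ell^2\sum_im_i^2+2\kappa^2\Gamma^2 .
\]
Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal} implies $\E e^{\Gamma^2/16}\le1/\P(\mathcal A)$. By the variational formula for entropy and \eqref{eq:chain}, $\mu(\Gamma^2)\le16H^{\mathrm v}+\nn\le16V+\nn$. Hence $\sum_i\mu((B\theta)_i^2m_i^2)\le\Lambda V+\nn$, which completes the proof.
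\end{proof}

Conversely, Fisher information prevents the bias from concentrating near $g_i=0$. Put $\bar f_i=\frac12(f+F_if)$ and $I=\sum_i\pi((\partial_if)^2/\bar f_i)$. Since $|\partial_if|\le|u_i|+(1+|g_i|)|m_i|\bar f_i$, \eqref{eq:g2} gives
\begin{equation}\label{eq:I}
I\le C(J+V+RD)+\nn .
\end{equation}

\begin{lemma}\label{lem:trace}
For $\eta\le r\le1$,
\[
Q\le\Lambda\,(r^{-2}D+rI),\qquad V\le\Lambda\,(r^{-1}D+r^2I).
\]
\end{lemma}

\begin{proof}
Let $v=m_i\bar f_i^{1/2}$. Then $|\partial_iv|\le(|\partial_if|+|F_i\partial_if|)\bar f_i^{-1/2}$, so that $\pi((\partial_iv)^2)\le4\pi((\partial_if)^2/\bar f_i)$. Fix all variables except $x_i$. On this line $g_i$ is increasing, with slope in $[1,\kappa]$. The interval $\mathcal I=\{|g_i|\le2r\}$ has length at most $4r$, and $U$ varies on it by at most $8$. Its subinterval $\{r\le g_i\le2r\}$ has length at least $r/\kappa$. Comparing $v$ with its values on the subinterval,
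\[
\sup_{\mathcal I}v^2e^{-U}\le\frac{C\kappa}{r^2}\int|g_i|v^2e^{-U}dx_i+Cr\int(\partial_iv)^2e^{-U}dx_i .
\]
We have $\int_{\mathcal I}(g_i^2+\eta^2)^{-1/2}dx_i\le C\ell$, and $(g_i^2+\eta^2)^{-1/2}\le|g_i|/r^2$ outside $\mathcal I$. Integrate over the other variables, sum over $i$ and use \eqref{eq:Dbias} to obtain the bound on $Q$. Splitting according to whether $|g_i|\le r$ gives $V\le2D/r+2rQ$, and the second bound follows.
\end{proof}

\begin{proposition}[Decay from a warm start]\label{prop:warm}
Under \eqref{eq:warmreg}, $H_t\le\Lambda$ for some $t\le\Lambda\sqrt h$, and $H_t\le N^{-2}$ for some $t\le\Lambda h^{3/2}$.
\end{proposition}

\begin{proof}
Insert \eqref{eq:I} in Lemma~\ref{lem:trace}. If $\eta\le r\le1/(\Lambda R)$ with a large enough $\Lambda$, the term $V$ on the right can be absorbed, and
\[
V\le\Lambda(r^{-1}D+r^2J)+\nn,\qquad RV+R^2D+Q\le\Lambda(r^{-2}D+rJ)+\nn ,
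\]
with factors $\Lambda$ that do not depend on $r$. Choose $r=1/(\Lambda R)$ so small that the term $rJ$ is absorbed in Lemma~\ref{lem:fisher}. For a fixed $\Lambda_2$ we obtain
\[
\widetilde J\,'\le-\frac J{4R}+\Lambda_2R^2D+\nn,\qquad V\le\Lambda_2\Big(RD+\frac J{R^2}\Big)+\nn .
\]
Define $\cH=H+\widetilde J/(2\Lambda_2R^2)$ and $\cD=D+J/R^3$. Then
\begin{equation}\label{eq:lyap}
\cH'\le-\cD/\Lambda+\nn,\qquad V\le\Lambda R\cD+\nn,\qquad H\le\cH\le H+2R\cD .
\end{equation}
By Lemma~\ref{lem:reg}(i), $\cH_0\le N^C$.

Apply Proposition~\ref{prop:transport} on $[t,t+\tau]$ with $G=R$. The term $Y$ only involves $\Omega^c$, so $H_{t+\tau}\le\Lambda(1+\frac R\tau\int_t^{t+\tau}\cD)$. By \eqref{eq:lyap}, $\cH$ increases by at most $1$ over any interval, and $H$ is nonincreasing. Hence, for a fixed $\Lambda_3$,
\[
\cH_{t+2\tau}\le1+H_{t+\tau}+\frac{2R}\tau\int_{t+\tau}^{t+2\tau}\cD
\le\Lambda_3\Big(1+\frac R\tau\big(\cH_t-\cH_{t+2\tau}+1\big)\Big).
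\]
With $\tau=\Lambda_3R$ this gives $\cH_{t+2\tau}\le\frac12\cH_t+\Lambda_3$. After $C\ell$ steps we have $\cH\le3\Lambda_3$, which is the first claim.

For the second claim, the function $\rho/\overline\pi$ is the average of $\bar f_i$ over the velocities. So \eqref{eq:lsi}, \eqref{eq:chain} and convexity give $H\le V+\frac12I$. By \eqref{eq:I} and \eqref{eq:lyap}, $\cH\le\Lambda R^3\cD+\nn$. Therefore $\cH'\le-\cH/(\Lambda R^3)+\nn$, and the claim follows from Gr\"onwall's inequality.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

We use a standard truncation. If $\nu=f\pi$ has entropy at most $H$, then $\nu((\log f)_+)\le H+1$. For $\eps'\le\frac12$, conditioning on $\{\log f\le(H+1)/\eps'\}$ therefore gives a law $\nu'$ with
\begin{equation}\label{eq:trunc}
\|\nu-\nu'\|\le\eps',\qquad\nu'\le2e^{(H+1)/\eps'}\pi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
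Suppose first that $\eps=\frac14$. Consider any law $\mu\le e^{h'}\pi$ with $1\le h'\le N^{1/20}$. By \eqref{eq:conc}, conditioning on $\{|x|_\infty\le N-1\}$ changes it by at most $1/N$ and at most doubles its density. By Lemma~\ref{lem:reg}(ii), the regularisation of the conditioned law satisfies \eqref{eq:warmreg} with $h'+12\ell$ in place of $h$. Proposition~\ref{prop:warm}, Lemma~\ref{lem:reg}(iii) and Pinsker's inequality now give two facts.
\begin{enumerate}
\item[(a)] There are $t_1\le\Lambda\sqrt{h'}$ and a law $\nu$ of entropy at most $\Lambda$ such that $\|\mu P_{t_1+s}-\pi\|\le\|\nu P_s-\pi\|+C/N$ for $s\le N/2$.
\item[(b)] $\|\mu P_t-\pi\|\le C/N$ for some $t\le\Lambda h'^{3/2}$.
\end{enumerate}
Use (a) with $h'=h$, truncate $\nu$ by \eqref{eq:trunc} with $\eps'=\frac18$, and apply (b) to $\nu'$ with $h'=\Lambda$. After a total time $\Lambda\sqrt h$ the distance to $\pi$ is at most $\frac18+C/N\le\frac14$. This allows for the return to the rates \eqref{eq:gen}.

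For general $\eps$, work with the rates \eqref{eq:gen}. Let $t$ be the bound just obtained, with $h+\log(1/\eps)$ in place of $h$, and put $\eps_n=\|\mu P_{nt}-\pi\|$. If $\eps_n>\eps$, then $\mu P_{nt}-\pi=\eps_n(\nu_+-\nu_-)$ for probability measures $\nu_\pm\le\eps^{-1}e^h\pi$. Both $\nu_\pm P_t$ are within $\frac14$ of $\pi$, so $\eps_{n+1}\le\eps_n/2$. Hence $\lceil\log_2(1/\eps)\rceil$ rounds suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
Write $R=R(x)$ and $M=M(x)$. By Lemma~\ref{lem:reg}, $\mu_0=\delta_{(x,\theta)}^\sharp$ is regular of radius $R$, and $\mu_0\le e^{\Lambda M}\pi$. Theorem~\ref{thm:warm} and Lemma~\ref{lem:reg}(iii) give the bound $\Lambda\sqrt M$.

Let $t=(RM/\eps)^{1/3}$. We may assume that $t<\sqrt M$, so that $RM/t\ge1$. Since $H_0\le\Lambda M$, Proposition~\ref{prop:transient} gives $H_t\le\Lambda RM/t=\Lambda\eps t^2$. By \eqref{eq:trunc}, $\mu_t$ is within $\eps/3$ of a law bounded by $e^{\Lambda t^2}\pi$. By Theorem~\ref{thm:warm}, that law comes within $\eps/3$ of $\pi$ after a further time $\Lambda t$. The errors from Lemma~\ref{lem:reg}(iii) and from the change of rates add up to at most $C/N\le\eps/3$. So $\tmix(\delta_{(x,\theta)},\eps)\le\Lambda t$.
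\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), take the relay potential with $t_0$ as in Proposition~\ref{prop:relay}. Its constant $\kappa$ depends only on $a$, and Lemma~\ref{lem:centre} locates its mode and mean. The function $t_Kz_K$ is $1$-Lipschitz and has mean at most $1$, so $\pi(z_K\ge\frac12)\to0$ by \eqref{eq:conc}. By Proposition~\ref{prop:relay}, the distance to $\pi$ at time $t_K\ge d^a$ exceeds $\frac9{10}$ for large $d$.

For (ii), take the potential of Lemma~\ref{lem:cone}. Until time $\sqrt d/10$ the process stays in $\{x_1\le\sqrt d/10\}$, and the $\pi$-measure of this set tends to $0$ by \eqref{eq:conc}.
\end{proof}

\end{document}
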